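\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Mass and completeness]{Mass and the completeness of\\ spaces of stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{re}

\begin{document}

\maketitle

\section{Introduction}

Bridgeland's space $\Stab(\cC)$ of locally-finite stability conditions on a triangulated category $\cC$ carries a natural metric, which compares the phases and masses that two stability conditions assign to each object \cite{Bri07}. Consider the subspace on which the central charge factors through a finite rank quotient $A$ of the Grothendieck group. A component of this subspace is called full if the central charge maps it locally homeomorphically to $\Hom(A,\C)$. Woolf \cite[Theorem 3.7]{Woo} proved that every full component is complete, and described the limit of a Cauchy sequence. We give a short proof of both results, using only the basic properties of Harder--Narasimhan filtrations and the Bolzano--Weierstrass theorem.

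We recall the definitions in \S\ref{preliminaries}, and give the proof in \S\ref{completeness}, where we also compare it with earlier arguments. It rests on one estimate, Lemma \ref{mass bound}: along a Cauchy sequence the masses of all non-zero objects are bounded below by some $\delta>0$. An object of mass $m$ therefore has at most $m/\delta$ semistable factors, so the phases of these factors converge along a subsequence. Merging the factors whose phases have the same limit produces the limiting Harder--Narasimhan filtration in a single step, see Proposition \ref{limit filtration}. The same constant $\delta$ shows that the limit is locally-finite.

Section \ref{examples} is not needed for the proof. It exhibits a Cauchy sequence of locally-finite stability conditions whose limit is not locally-finite, and so shows that the hypothesis of fullness cannot simply be omitted.

\section{Stability conditions}
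\label{preliminaries}

Throughout, $\cC$ is an essentially small triangulated category with Grothendieck group $K(\cC)$. A \emph{filtration} of an object $c$ with \emph{factors} $b_1,\ldots,b_r$ is a sequence of morphisms $0=c_0\to c_1\to\cdots\to c_r=c$ in which $c_{k-1}\to c_k$ has cone $b_k$.

Following \cite[Definition 1.1]{Bri07}, a \emph{stability condition} $\sigma$ is a homomorphism $Z_\sigma\colon K(\cC)\to\C$, the \emph{central charge}, together with full additive subcategories $\cP_\sigma(\varphi)$ of \emph{semistable objects of phase} $\varphi\in\R$, such that
\begin{enumerate}
\item $Z_\sigma(b)\in\R_{>0}\,e^{i\pi\varphi}$ for $0\neq b\in\cP_\sigma(\varphi)$;
\item $\cP_\sigma(\varphi+1)=\cP_\sigma(\varphi)[1]$;
\item $\Hom(\cP_\sigma(\varphi),\cP_\sigma(\varphi'))=0$ for $\varphi>\varphi'$;
\item every $c\neq0$ has a filtration with factors $0\neq b_k\in\cP_\sigma(\varphi_k)$, where $\varphi_1>\cdots>\varphi_r$.
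\end{enumerate}
The filtration in (4) is unique up to isomorphism, and is the \emph{Harder--Narasimhan filtration} of $c$. We call the $b_k$ the \emph{$\sigma$-factors} of $c$ and the $\varphi_k$ its \emph{$\sigma$-phases}. The extreme phases and the \emph{mass} of $c$ are
\[
\varphi^+_\sigma(c)=\varphi_1,\qquad \varphi^-_\sigma(c)=\varphi_r,\qquad m_\sigma(c)=\sum_k|Z_\sigma(b_k)|.
\]
The $\sigma$-phases of $a\oplus b$ are those of $a$ together with those of $b$, and (3) implies that $\Hom(a,b)=0$ when $\varphi_\sigma^-(a)>\varphi_\sigma^+(b)$.

We use two operations on filtrations, both provided by the octahedral axiom.
\begin{itemize}
\item \emph{Merging.} Omitting terms from the Harder--Narasimhan filtration of $c$ replaces a run of consecutive $\sigma$-factors by a single non-zero factor, whose $\sigma$-factors are the members of that run.
\item \emph{Concatenating.} Suppose $c$ has a filtration with non-zero factors $b_1,\ldots,b_r$ such that $\varphi_\sigma^-(b_k)>\varphi_\sigma^+(b_{k+1})$ for $k<r$. Refining it by the Harder--Narasimhan filtrations of the $b_k$ gives a filtration as in (4). So the $\sigma$-factors of $c$ are those of $b_1$, followed by those of $b_2$, and so on.
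\end{itemize}

For an interval $I$, let $\cP_\sigma(I)$ be the full subcategory of objects all of whose $\sigma$-phases lie in $I$. If $I$ has length less than $1$ this category is quasi-abelian, and its strict short exact sequences are the exact triangles with all three vertices in it \cite[Lemma 4.3]{Bri07}. It has \emph{finite length} if one cannot pass indefinitely to proper strict subobjects, nor to proper strict quotients. We say $\sigma$ is \emph{locally-finite} if for each $t\in\R$ there is an $\epsilon>0$ for which $\cP_\sigma(t-\epsilon,t+\epsilon)$ has finite length. (In \cite{Bri07} one asks that $\epsilon$ be independent of $t$. Everything below holds with either convention.)

The formula
\[
d(\sigma,\tau)=\sup_{c\neq0}\,\max\left\{|\varphi_\sigma^+(c)-\varphi_\tau^+(c)|,\ |\varphi_\sigma^-(c)-\varphi_\tau^-(c)|,\ |\log m_\sigma(c)-\log m_\tau(c)|\right\}
\]
defines a metric, with values in $[0,\infty]$, on the set of all stability conditions. It induces the usual topology on the set $\Stab(\cC)$ of locally-finite ones \cite[Proposition 8.1]{Bri07}. The points at finite distance from a given point form an open and closed set, so $d$ is finite on any connected subspace.

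\section{Completeness of full components}
\label{completeness}

Fix a quotient $A$ of $K(\cC)$ of \emph{finite rank}, meaning that $A$ is finitely generated modulo torsion.\footnote{This is also the meaning in \cite{Woo}, where the proof of Lemma 3.3 uses the fact that a rational central charge has discrete image. We show in \S\ref{examples} that the theorem fails if one assumes only that $A\otimes\R$ is finite-dimensional.} Let $\Stab_0(\cC)$ be a connected component of the set of $\sigma\in\Stab(\cC)$ for which $Z_\sigma$ factors through $A$. We assume that it is \emph{full}, that is, $\sigma\mapsto Z_\sigma$ is a local homeomorphism $\Stab_0(\cC)\to\Hom(A,\C)$.

We know of two earlier proofs that $\Stab_0(\cC)$ is complete, both in \cite[\S3]{Woo}. The first, due to Bayer and only sketched there, covers the component by complete balls of a fixed radius. It depends on Bridgeland's deformation theory \cite[\S\S7--8]{Bri07}, which does the work of constructing Harder--Narasimhan filtrations. The second is Woolf's. He bounds the lengths of chains in the quasi-abelian categories $\cP_\sigma(I)$, deduces a bound on the number of factors of an object by comparing truncation functors over a cover by short intervals, and then builds the limiting filtration by induction. The proof below needs no deformation theory, no comparison of truncations and no induction. Quasi-abelian categories enter only in the last few lines, because they occur in the definition of local finiteness.

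Several ingredients are borrowed. From \cite{Woo} we keep the candidate for the limit, the use of a rational central charge (which goes back to \cite[\S4]{Bri08}), and the observation that a wide gap between phases persists in nearby stability conditions. Stability conditions with masses bounded away from zero were introduced by Collins and Polishchuk, who call them \emph{reasonable}. Lemma \ref{mass bound} is a uniform version of their \cite[Corollary 1.3]{CP}, obtained by the estimate with which Fan shows that the least mass varies continuously \cite[\S2.2]{Fan}. Our check of local finiteness is the argument of \cite[Lemma 1.1]{CP}. A grouping of factors like that in Proposition \ref{limit filtration} is used, for a different kind of limit, by Robotis and Vilches \cite[\S4]{RV}. What we add is the observation that the lower bound on mass, together with compactness of closed intervals, suffices for the whole theorem.

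Let $\sigma_n$ be a Cauchy sequence in $\Stab_0(\cC)$, and abbreviate the subscript $\sigma_n$ to $n$. By the definition of $d$ there are functions $\varphi^\pm$ and $m>0$ on the non-zero objects of $\cC$ such that
\begin{equation}
\label{uniform}
\varphi_n^\pm\to\varphi^\pm\quad\text{and}\quad\log m_n\to\log m\quad\text{uniformly.}\tag{$*$}
\end{equation}
Let $\cP(\theta)$ be the full subcategory consisting of the zero objects and those $b\neq0$ with $\varphi^+(b)=\varphi^-(b)=\theta$.

\begin{lemma}
\label{mass bound}
There is a $\delta>0$ such that $m_n(c)\geq\delta$ for all $n$ and all $c\neq0$.
\end{lemma}
\begin{proof}
The image of $\Stab_0(\cC)$ in $\Hom(A,\C)$ is open, so there is a $\tau\in\Stab_0(\cC)$ whose central charge takes values in $\frac1q\Z[i]$ for some integer $q\geq1$. Any $\tau$-factor has non-zero central charge, so $m_\tau(c)\geq1/q$ for all $c\neq0$. Since $d$ is finite on $\Stab_0(\cC)$ and the sequence is Cauchy, $R=\sup_n d(\tau,\sigma_n)$ is finite. Take $\delta=e^{-R}/q$.
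\end{proof}

\begin{proposition}
\label{limit filtration}
Every $c\neq0$ has a filtration with factors $0\neq b_k\in\cP(\theta_k)$, where
\[
\varphi^+(c)=\theta_1>\cdots>\theta_r=\varphi^-(c)\qquad\text{and}\qquad m(c)=\sum_k m(b_k).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{mass bound} the object $c$ has at most $m_n(c)/\delta$ factors with respect to $\sigma_n$. As $m_n(c)$ and $\varphi_n^\pm(c)$ converge, both the number of these factors and their phases are bounded. Passing to a subsequence does not change $\varphi^\pm$, $m$ or $\cP$. So we may assume that the $\sigma_n$-phases of $c$ are $\psi_{n,1}>\cdots>\psi_{n,l}$ with $l$ independent of $n$, and that each $\psi_{n,j}$ converges as $n\to\infty$. Let $\theta_1>\cdots>\theta_r$ be the distinct limits; then $\theta_1=\varphi^+(c)$ and $\theta_r=\varphi^-(c)$.

Choose $\epsilon>0$ so that the intervals $I_k=[\theta_k-2\epsilon,\theta_k+2\epsilon]$ are disjoint. Choose $N$ so that, for $n\geq N$, each $\psi_{n,j}$ is within $\epsilon$ of its limit and $d(\sigma_N,\sigma_n)\leq\epsilon$. For each $k$ merge the $\sigma_N$-factors of $c$ with phase within $\epsilon$ of $\theta_k$. This gives a filtration of $c$ with non-zero factors $b_1,\ldots,b_r$, and $b_k\in\cP_n(I_k)$ for every $n\geq N$.

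Concatenating shows that, for $n\geq N$, the $\sigma_n$-factors of $b_k$ are exactly the $\sigma_n$-factors of $c$ with phase in $I_k$. These phases tend to $\theta_k$, so $b_k\in\cP(\theta_k)$. It also shows that $m_n(c)=\sum_k m_n(b_k)$, and we let $n\to\infty$.
\end{proof}

\begin{theorem}[Woolf]
\label{main}
The full component $\Stab_0(\cC)$ is complete with respect to $d$. The limit of a Cauchy sequence $\sigma_n$ has central charge $\lim Z_n$, and its semistable objects of phase $\theta$ are the objects of $\cP(\theta)$.
\end{theorem}
\begin{proof}
Let $0\neq b\in\cP(\theta)$. The number $Z_n(b)/m_n(b)$ is a convex combination of the $e^{i\pi\psi}$, where $\psi$ runs over the $\sigma_n$-phases of $b$. These phases tend to $\theta$, so
\[
Z_n(b)\to m(b)e^{i\pi\theta}.
\]
Such objects $b$ generate $K(\cC)$ by Proposition \ref{limit filtration}. Hence $Z_n$ converges pointwise to a homomorphism $Z$, which factors through $A$, and $\sigma=(Z,\cP)$ satisfies axiom (1). The subcategories $\cP(\theta)$ are additive and satisfy (2) by their definition. If $b\in\cP(\theta)$ and $b'\in\cP(\theta')$ are non-zero and $\theta>\theta'$, then $\varphi_n^-(b)>\varphi_n^+(b')$ for large $n$, which gives (3). Proposition \ref{limit filtration} gives (4), and also shows that $\varphi_\sigma^\pm=\varphi^\pm$ and $m_\sigma=m$. Thus $\sigma$ is a stability condition, and \eqref{uniform} says that $d(\sigma_n,\sigma)\to0$.

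To see that $\sigma$ is locally-finite, fix $t\in\R$ and put $h=\re(e^{-i\pi t}Z)$. For any non-zero $a\in\cP_\sigma(t-\frac13,t+\frac13)$, summing over its $\sigma$-factors gives
\[
h(a)\geq\cos(\pi/3)\,m(a)\geq\delta/2.
\]
So $h$ is non-negative on this category and, being additive, drops by at least $\delta/2$ on passing to a proper strict subobject or quotient. The category therefore has finite length. Finally, components are closed, so $\sigma\in\Stab_0(\cC)$.
\end{proof}

\begin{remark}
Fullness and finite rank were used only to find one reasonable stability condition $\tau$ at bounded distance from the sequence. Hence the theorem holds for any quotient $A$ and any component containing a reasonable stability condition, for instance one whose central charge has discrete image. The last paragraph of the proof also bounds the length of a chain of strict subobjects of $a$ by $2h(a)/\delta$, so the limit is locally-length in the sense of \cite[\S3]{Woo}.
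\end{remark}

\section{Examples}
\label{examples}

Without a lower bound on mass, local finiteness can be lost in the limit. Let $\cM$ be the abelian category of finitely generated graded $\C[x]$-modules $M=\bigoplus_{j\geq0}M_j$, where $\deg x=1$, and let $\cC=D^b(\cM)$. Call a non-zero module \emph{basic} if it is finite-dimensional or is isomorphic to one of the free modules $F_j=x^j\C[x]$ with $j\geq0$. Every module is a finite direct sum of basic ones and $\cM$ is hereditary, so every object of $\cC$ is a finite direct sum of shifts of basic modules.

Fix $0<\lambda<1$, and for $s\in[0,1]$ set
\[
w(M)=\rk M+\sum_{j\geq0}\lambda^j\dim M_j,\qquad Z_s(M)=s\rk M+i\,w(M).
\]
For $\varphi\in(0,1]$ let $\cP_s(\varphi)$ consist of the finite direct sums of basic modules $M$ with $Z_s(M)\in\R_{>0}\,e^{i\pi\varphi}$, and extend to all $\varphi$ by shifting.

\begin{proposition}
Each $\sigma_s=(Z_s,\cP_s)$ is a stability condition, and $d(\sigma_s,\sigma_{s'})\leq|s-s'|$. It is locally-finite if and only if $s>0$.
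\end{proposition}
\begin{proof}
When $s=0$ all basic modules have phase $1/2$. When $s>0$ the finite-dimensional ones have phase $1/2$, whereas the phases of the $F_j$ lie in $(1/4,1/2)$ and strictly decrease with $j$, because $w(F_j)=1+\lambda^j/(1-\lambda)$. Axiom (3) holds since there are no non-zero maps from a finite-dimensional module to a free one, or from $F_j$ to $F_k$ for $j<k$, and no extensions of negative degree. Ordering the summands of an object by phase gives (4), and (1) and (2) hold by definition.

For any basic module $|\partial_s\log Z_s(M)|=\rk M/|Z_s(M)|\leq1$, so its phase and the logarithm of its mass are $1$-Lipschitz in $s$. Taking direct sums of shifts gives the bound on $d$.

Fix $s>0$. The phases of the $F_j$ are bounded away from $1/2$. So for all sufficiently short intervals $I$ the category $\cP_s(I)$ consists, up to a shift, only of finite-dimensional modules or only of free modules. It has finite length, by considering dimension or rank respectively. On the other hand $F_0\supset F_1\supset\cdots$ is an infinite chain in $\cP_0(1/2)=\cM$.
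\end{proof}

Let $A$ be the image of $(\rk,w)\colon K(\cC)\to\Z\oplus\R$; it is generated by the classes of the $F_j$. The $\sigma_s$ with $s>0$ lie in a single component of the space of locally-finite stability conditions with central charge factoring through $A$. This component is not complete, because it does not contain $\sigma_0$. Two choices of $\lambda$ are of interest.

If $\lambda=(\sqrt5-1)/2$ then $1-\lambda$ is a unit in $\Z[\lambda]=\Z+\Z\lambda$, so $w$ takes values in this ring and $A$ is finitely generated. Thus fullness cannot be omitted from Theorem \ref{main}. Moreover, the Harder--Narasimhan filtrations are the same for all $s>0$. So in \cite[Remark 3.8]{Woo}, which assumes only that their lengths are bounded along the sequence, one must allow the limit not to be locally-finite.

If $\lambda=1/2$ then $A=\Z\oplus\Z[1/2]$, and $\Hom(A,\C)\cong\C^2$ is spanned by the $Z_s$ with $s>0$. By \cite[Theorem 1.2]{Bri07} the central charge maps each component of $\Stab(\cC)$ locally homeomorphically to a linear subspace of $\Hom(K(\cC),\C)$, topologised by a norm. For the component containing these $\sigma_s$ that subspace contains $\Hom(A,\C)$, and restricting over $\Hom(A,\C)$ shows that our incomplete component is full. Thus it is not enough in Theorem \ref{main} for $A\otimes\R$ to be finite-dimensional.

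\end{document}
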